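\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Trs}{\mathrm{Tr_{s}}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\End}{\mathrm{End}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
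\numberwithin{equation}{section}

\begin{document}

\title{Eta invariants and the constant term of the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F72, 58J20, 58J28}
\keywords{Eta invariants, orbital integrals, Dirac operators, local index theory}

\begin{abstract}
We give a short proof of the formulas of Moscovici--Stanton and of Bismut for the orbital integrals that enter the eta invariant of a compact locally symmetric space. Integrating the heat kernel over the orbits of a unipotent group replaces the symmetric space by the product of a line and a smaller symmetric space. The line contributes the derivative of a Gaussian, and the other factor contributes an equivariant index. Neither Fourier inversion on the group nor the hypoelliptic Laplacian is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim in this paper is to evaluate by a direct argument the orbital integrals
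$\Tr^{[\gamma]}[D^{X}\exp(-tD^{X,2}/2)]$, where $D^{X}$ is a twisted Dirac operator on an odd dimensional symmetric space $X=G/K$, and $\gamma\in G$ is semisimple. Through the trace formula, these integrals determine the eta invariants of the compact quotients of $X$. They were computed by Millson \cite{Mi78} for real hyperbolic spaces, and by Moscovici and Stanton \cite{MS89} in general.

We know of two methods that cover the general case. Moscovici and Stanton compute the trace of the kernel in representations induced from parabolic subgroups, and they return to the orbital integrals by Harish-Chandra's harmonic analysis. Bismut \cite{B19} avoids the representation theory of $G$. He deforms $D^{X}$ using a two parameter family of hypoelliptic Laplacians, and he obtains a new formula, an integral over a compact Lie algebra, from which the results of \cite{MS89} follow. The deformation is controlled by a long series of probabilistic estimates. Li \cite{Li26} has recently carried this second method over to twisted orbital integrals.

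Let us describe our argument. Write $\gamma=e^{a}k^{-1}$, where $a\in\p$ is nonzero and $k\in K$ fixes $a$. Let $U$ be the unipotent group expanded by $e^{a}$. The quotient $U\backslash X$ is a Riemannian product $\R\times X'$, on which $\gamma$ acts by translation by $|a|$ on $\R$, and by $k^{-1}$ on $X'$. A change of variables transfers the orbital integral from $X$ to $\R\times X'$. There, $D^{X}$ becomes a sum of three anticommuting operators,
\[
c(a/|a|)\,\partial_{r}+D^{X'}+V,
\]
where $D^{X'}$ is a Dirac operator on $X'$, and $V$ is a constant matrix. Clifford multiplication by $a$ defines a grading, which turns the trace into a supertrace, and $V$ drops out. What remains is the identity
\begin{equation}\label{eq:intro}
\Tr^{[\gamma]}\left[D^{X}\exp(-tD^{X,2}/2)\right]
=-i\,\frac{I(\gamma)}{\beta_{\gamma}}\,\frac{|a|}{\sqrt{2\pi}}\,t^{-3/2}e^{-|a|^{2}/2t}.
\end{equation}
Here $\beta_{\gamma}$ is an explicit determinant, and $I(\gamma)$ is the $k^{-1}$-equivariant heat supertrace of $D^{X'}$. This supertrace does not depend on $t$. Since $k$ has fixed points, it can be computed by letting $t\to0$.

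From (\ref{eq:intro}) we derive the main results of \cite{B19}, under the same hypotheses. They are the vanishing criterion (Theorem \ref{Tvan}), the formula in terms of characteristic forms (Theorem \ref{Tgen}), and Bismut's integral formula (Theorem \ref{Tint}). In the arXiv version of \cite{B19}, these are respectively Theorem 8.3, Theorem 8.6, and Theorems 7.2 and 8.1.

Apart from classical facts on Lie groups and heat kernels, we use one theorem, the local equivariant index theorem for Dirac operators \cite{BGV}. It serves only to write $I(\gamma)$ as a characteristic number. Equation (\ref{eq:intro}) and the vanishing criterion do not depend on it. No result of \cite{MS89} or \cite{B19} is assumed, and from \cite{B11} we only need the definition and the convergence of orbital integrals.

Several of the ideas are borrowed. The constant term and the descent formula of Proposition \ref{Pdesc} are due to Harish-Chandra \cite{HC75}. The closest earlier argument is that of \cite{MS89}: Proposition \ref{Pdirac} is a geometric counterpart of its calculation in induced representations. Hochs, Song and Tang \cite{HST} also let a Dirac operator descend to the quotient by the solvable part of a parabolic subgroup, in order to compute index pairings. The McKean--Singer argument \cite{McS} was applied to orbital integrals in \cite{HW,PPST}. The manipulations of spinor traces and characteristic forms in sections \ref{sec:expl} and \ref{sec:int} are adapted from \cite[chapter 7]{B11} and \cite{B19}. What we add is that the constant term of the odd heat kernel can be written down exactly, and that its orbital integral is an index. This makes both Fourier inversion and the hypoelliptic deformation unnecessary.

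Here is the plan of the paper. Section \ref{sec:orb} contains the definitions. In section \ref{sec:desc}, we prove (\ref{eq:intro}). In section \ref{sec:expl}, we compute $I(\gamma)$ and obtain the results of Moscovici and Stanton. In section \ref{sec:int}, we deduce Bismut's formula by evaluating a finite dimensional Gaussian integral.

Throughout, $L^{0}$ is the identity component of a Lie group $L$, and $c,C$ are constants whose values can change.

\section{Orbital integrals on a symmetric space}\label{sec:orb}

This section fixes our notation and collects some standard facts. We introduce the Dirac operator in subsection \ref{sub:dirac}, invariant kernels in subsection \ref{sub:ker}, and their orbital integrals in subsection \ref{sub:orb}.

\subsection{The Dirac operator}\label{sub:dirac}
Let $G$ be a connected real reductive group with Cartan involution $\theta$, maximal compact subgroup $K$, and Cartan splitting $\g=\p\oplus\kk$. Let $B$ be a symmetric bilinear form on $\g$, invariant under $G$ and $\theta$, such that $\langle\cdot,\cdot\rangle=-B(\cdot,\theta\cdot)$ is a scalar product. Let $d$ be the Riemannian distance on $X=G/K$, let $x_{0}$ be the base point, and put $|g|=d(x_{0},gx_{0})$.

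We assume that $m=\dim\p$ is odd, and we orient $\p$. As in \cite{B19}, $G$ is simply connected. We only use the consequence that $\Ad:K\to\mathrm{SO}(\p)$ lifts to $\mathrm{Spin}(\p)$.

The Clifford relations are $c(e)c(f)+c(f)c(e)=-2\langle e,f\rangle$. If $A$ is an antisymmetric endomorphism of a Euclidean space with orthonormal basis $(e_{i})$, set
\begin{equation}\label{eq:cA}
c(A)=\frac14\sum_{i,j}\langle Ae_{i},e_{j}\rangle c(e_{i})c(e_{j}).
\end{equation}
The spinors $S^{\vv}$ of an oriented Euclidean space $\vv$ of dimension $2n$ are graded by $i^{n}c(e_{1})\cdots c(e_{2n})$. When $\vv=0$, the orientation is a sign, and this sign is the grading. On $S^{\p}$, we require that $i^{(m+1)/2}c(e_{1})\cdots c(e_{m})=1$. The group $K$ acts on $S^{\p}$ by a representation $\rho^{S}$, whose derivative is $Y\mapsto c(\ad(Y)|_{\p})$.

Let $\rho^{E}$ be an irreducible unitary representation of $K$ on $E$. The general case follows by additivity. Put
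\[
F=G\times_{K}E,\qquad W=S^{\p}\otimes E,\qquad\rho=\rho^{S}\otimes\rho^{E}.
\]
A section of $S^{TX}\otimes F$ is a map $s:G\to W$ such that $s(gk)=\rho(k)^{-1}s(g)$ for $k\in K$. Elements of $\g$ act on such maps as left-invariant vector fields. If $(e_{i})$ and $(Y_{j})$ are orthonormal bases of $\p$ and $\kk$, the Dirac operator and the Casimir operator are
\[
D^{X}=\sum_{i}c(e_{i})e_{i},\qquad C^{\g}=-\sum_{i}e_{i}^{2}+\sum_{j}Y_{j}^{2}.
\]
By Parthasarathy's formula \cite{Pa72}, $D^{X,2}-C^{\g}$ acts on sections as a scalar.

\subsection{Invariant kernels}\label{sub:ker}
The Haar measure on $G$ is the product of the Riemannian volume of $X$ and of the probability Haar measure of $K$. We use the same normalization for the $\theta$-stable reductive subgroups met below. The definitions and facts of this section apply to these subgroups, whether or not they are connected.

A \emph{kernel} is a continuous map $q:G\to\End(W)$ such that $q(kgk')=\rho(k)q(g)\rho(k')$ for $k,k'\in K$. The associated operator on sections is
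\[
Qs(g)=\int_{G}q(g')s(gg')\,dg'.
\]
We call $q$ \emph{Gaussian} if $|q(g)|\le Ce^{-c|g|^{2}}$ for some $c>0$. Because volumes grow at most exponentially, a product of operators with Gaussian kernels has a Gaussian kernel.

Let $\mathcal L$ be an invariant operator which is the sum of the nonnegative Bochner Laplacian and of a term of order $0$. By the classical heat kernel estimates \cite{CGT,Do79}, given $j\ge0$ and $t_{0}>0$, the kernel of $\nabla^{j}e^{-t\mathcal L}$ is bounded by
\begin{equation}\label{eq:gauss}
Ct^{-(m+j)/2}e^{-c|g|^{2}/t},\qquad 0<t\le t_{0}.
\end{equation}
A smooth section is \emph{moderate} if each of its covariant derivatives grows at most exponentially in $|g|$. If $s$ is moderate, then by (\ref{eq:gauss}), $e^{-t\mathcal L}s$ is moderate, locally uniformly in $t\geq0$. It is the only solution $s_{t}$ of $(\partial_{t}+\mathcal L)s_{t}=0$, $s_{0}=s$ with this property, as one sees by differentiating $e^{-(t-t')\mathcal L}s_{t'}$ in $t'$.

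\subsection{Semisimple orbital integrals}\label{sub:orb}
Up to conjugation, a semisimple element of $G$ has the form
\[
\gamma=e^{a}k^{-1},\qquad a\in\p,\quad k\in K,\quad\Ad(k)a=a.
\]
Its centralizer is $Z(\gamma)=Z(a)\cap Z(k)$, with Lie algebra $\z(\gamma)=\p(\gamma)\oplus\kk(\gamma)$. Put $K(\gamma)=K\cap Z(\gamma)$. The set where $d(x,\gamma x)$ is minimal is the symmetric space $X(\gamma)=Z^{0}(\gamma)/K^{0}(\gamma)$. Let $\p^{\perp}(\gamma)$ be the orthogonal space to $\p(\gamma)$ in $\p$, and let $\nu(f)$, $f\in\p^{\perp}(\gamma)$, be the Jacobian of the normal geodesic coordinates along $X(\gamma)$.

\begin{defin}
The orbital integral of an operator $Q$ with Gaussian kernel $q$ is
\begin{equation}\label{eq:orb}
\Tr^{[\gamma]}[Q]=\int_{Z^{0}(\gamma)\backslash G}\Tr\,q(g^{-1}\gamma g)\,dg
=\int_{\p^{\perp}(\gamma)}\Tr\,q(e^{-f}\gamma e^{f})\,\nu(f)\,df.
\end{equation}
\end{defin}

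This is the definition of \cite[section 4.2]{B11}. The integral converges absolutely, because $\nu$ grows at most exponentially, and because the convexity of $d(x,\gamma x)$ gives
\begin{equation}\label{eq:disp}
|e^{-f}\gamma e^{f}|\ge c|f|\quad\text{for }|f|\ge1.
\end{equation}

\begin{prop}\label{Ptrace}
If $Q_{1},Q_{2}$ have Gaussian kernels, $\Tr^{[\gamma]}[Q_{1}Q_{2}]=\Tr^{[\gamma]}[Q_{2}Q_{1}]$.
\end{prop}
\begin{proof}
The left-hand side is the absolutely convergent integral of
\[
\Tr\left[q_{1}(g^{-1}h)q_{2}(h^{-1}\gamma g)\right]
\]
over the quotient of $G\times G$ by the diagonal left action of $Z^{0}(\gamma)$. The substitution $(g,h)\to(h,\gamma g)$ commutes with this action, preserves the measure, and exchanges the roles of $q_{1}$ and $q_{2}$.
\end{proof}

The involution $s\mapsto s\circ\theta$ anticommutes with $D^{X}$. So the kernel of $D^{X}\exp(-tD^{X,2}/2)$ satisfies $q(\theta g)=-q(g)$, and its orbital integral vanishes when $a=0$. From now on, we assume that $a\neq0$.

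\section{The descent to the centralizer of $a$}\label{sec:desc}

Our goal in this section is equation (\ref{eq:intro}). In subsection \ref{sub:const}, we transfer kernels and orbital integrals to the centralizer of $a$. In subsection \ref{sub:inv}, we do the same for $D^{X}$. The two calculations are combined in subsection \ref{sub:fund}.

\subsection{The constant term of a kernel}\label{sub:const}
Put $Z_{0}=Z(a)$ and $K_{0}=K\cap Z_{0}$. These groups need not be connected. Let $\z_{0}=\p_{0}\oplus\kk_{0}$ be the Lie algebra of $Z_{0}$, and let $\z_{0}^{\perp}=\p_{0}^{\perp}\oplus\kk_{0}^{\perp}$ be its orthogonal space in $\g$. Then $X(e^{a})=Z_{0}/K_{0}$. Set
\[
\beta_{\gamma}=\left|\det(1-\Ad(\gamma))|_{\z_{0}^{\perp}}\right|^{1/2}.
\]

The operator $\ad(a)$ is symmetric. Let $\nn$ be the sum of its eigenspaces with positive eigenvalues, and put $U=\exp(\nn)$. The group $Z_{0}$ normalizes $U$, and $Z_{0}U$ is a parabolic subgroup. The map $(u,x)\in U\times X(e^{a})\mapsto ux\in X$ is a diffeomorphism \cite[chapter VII]{Kn02}. In the coordinates $lu$, $dl\,du$ is a left Haar measure on $Z_{0}U$. We can therefore normalize $du$ so that, for right $K$-invariant functions $\varphi$,
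\begin{equation}\label{eq:haar}
\int_{G}\varphi(g)\,dg=\int_{Z_{0}}\int_{U}\varphi(lu)\,du\,dl.
\end{equation}

For $l\in Z_{0}$, put $\delta(l)=|\det\Ad(l)|_{\nn}|$. A section $s$ of $Z_{0}\times_{K_{0}}W$ over $X(e^{a})$ extends to $X$ by the formula
\[
\widetilde s(ulk')=\delta(l)^{1/2}\rho(k')^{-1}s(l),\qquad u\in U,\ l\in Z_{0},\ k'\in K.
\]
Every left $U$-invariant section over $X$ is obtained in this way.

\begin{defin}
The constant term of a Gaussian kernel $q$ is the kernel on $Z_{0}$
\[
q^{U}(l)=\delta(l)^{1/2}\int_{U}q(lu)\,du.
\]
The associated operator is denoted $Q^{U}$.
\end{defin}

By (\ref{eq:haar}), $e^{-c|u|^{2}}$ is integrable on $U$ for every $c>0$. So the above integral converges locally uniformly in $l$.

\begin{prop}\label{Pdesc}
If $s$ has compact support, then $Q\widetilde s=\widetilde{Q^{U}s}$. Moreover,
\begin{equation}\label{eq:desc}
\Tr^{[\gamma]}[Q]=\frac1{\beta_{\gamma}}\int_{Z^{0}(\gamma)\backslash Z_{0}}\Tr\,q^{U}(l^{-1}\gamma l)\,dl.
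\end{equation}
\end{prop}
\begin{proof}
The section $Q\widetilde s$ is left $U$-invariant. By (\ref{eq:haar}), its value at $l\in Z_{0}$ is
\[
\int_{Z_{0}}\int_{U}q(l'u)\,\delta(ll')^{1/2}s(ll')\,du\,dl'=\delta(l)^{1/2}Q^{U}s(l).
\]
This is the first assertion. With $\gamma_{l}=l^{-1}\gamma l$, (\ref{eq:haar}) also gives
\[
\Tr^{[\gamma]}[Q]=\int_{Z^{0}(\gamma)\backslash Z_{0}}\int_{U}\Tr\,q(u^{-1}\gamma_{l}u)\,du\,dl.
\]
Consider the map $u\mapsto\gamma_{l}^{-1}u^{-1}\gamma_{l}u$ in exponential coordinates, ordered by the eigenvalues of $\ad(a)$. By the Campbell--Hausdorff formula, it is block triangular, with diagonal part $1-\Ad(\gamma_{l}^{-1})$. This part is invertible, because the eigenvalues of $\Ad(\gamma_{l})$ on $\nn$ have modulus greater than $1$. The map is thus a diffeomorphism of $U$, with constant Jacobian $j_{\gamma}=|\det(1-\Ad(\gamma^{-1}))|_{\nn}|$. The inner integral is then
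\[
j_{\gamma}^{-1}\delta(\gamma)^{-1/2}\,\Tr\,q^{U}(\gamma_{l}).
\]
Finally, $\z_{0}^{\perp}=\nn\oplus\theta\nn$, and $B$ puts the two summands in duality. So $\beta_{\gamma}^{2}=\delta(\gamma)j_{\gamma}^{2}$, and (\ref{eq:desc}) follows.
\end{proof}

\subsection{The action of $D^{X}$ on $U$-invariant sections}\label{sub:inv}
Let $\sigma=\mathrm{sign}(\ad(a))$. This symmetric operator commutes with $\Ad(Z_{0})$, and it exchanges $\p_{0}^{\perp}$ and $\kk_{0}^{\perp}$ isometrically. The map $1+\sigma$ is a $K_{0}$-equivariant isomorphism from $\p_{0}^{\perp}$ onto $\nn$.

Let $(e_{i})$ and $(f_{j})$ now be orthonormal bases of $\p_{0}$ and $\p_{0}^{\perp}$. Set
\begin{align*}
V&=\sum_{j}c(f_{j})\rho^{E}(\sigma f_{j})+\frac14\sum_{j,j',j''}\langle[\sigma f_{j},f_{j'}],f_{j''}\rangle\,c(f_{j})c(f_{j'})c(f_{j''}),\\
P&=\sum_{i}c(e_{i})e_{i}+V.
\end{align*}
All that matters about $V$ is that it commutes with $\rho(K_{0})$ and anticommutes with $c(e)$ for $e\in\p_{0}$.

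\begin{prop}\label{Pdirac}
For every smooth section $s$ over $X(e^{a})$, we have $D^{X}\widetilde s=\widetilde{Ps}$. On such sections, $P^{2}$ coincides with a differential operator on $Z_{0}$ that has scalar coefficients.
\end{prop}
\begin{proof}
Both sides of the identity are left $U$-invariant, so we compare them on $Z_{0}$. Since $Z_{0}$ normalizes $U$,
\begin{equation}\label{eq:nkill}
Y\varphi|_{Z_{0}}=0\quad\text{if $Y\in\nn$ and $\varphi$ is left $U$-invariant.}
\end{equation}
Taking $Y=f_{j}+\sigma f_{j}$, we get $f_{j}\widetilde s=-(\sigma f_{j})\widetilde s=\rho(\sigma f_{j})\widetilde s$ on $Z_{0}$. Hence, on $Z_{0}$,
\begin{equation}\label{eq:D1}
D^{X}\widetilde s=\sum_{i}c(e_{i})e_{i}(\delta^{1/2}s)+\delta^{1/2}\sum_{j}c(f_{j})\rho(\sigma f_{j})s.
\end{equation}

Put $A_{i}=\ad(e_{i})\sigma|_{\p_{0}^{\perp}}$. It is symmetric, as a product of commuting symmetric operators. Also $1+\sigma$ conjugates $A_{i}$ to $\ad(e_{i})|_{\nn}$, so that
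\begin{equation}\label{eq:D2}
e_{i}\delta^{1/2}=\tfrac12\Tr[A_{i}]\,\delta^{1/2}.
\end{equation}
Since $[\sigma f_{j},e_{i}]=-A_{i}f_{j}\in\p_{0}^{\perp}$, formula (\ref{eq:cA}) gives
\[
\rho^{S}(\sigma f_{j})=-\frac12\sum_{i}c(e_{i})c(A_{i}f_{j})+\frac14\sum_{j',j''}\langle[\sigma f_{j},f_{j'}],f_{j''}\rangle\,c(f_{j'})c(f_{j''}).
\]
By the symmetry of $A_{i}$, we have $\sum_{j}c(f_{j})c(A_{i}f_{j})=-\Tr[A_{i}]$. Therefore
\begin{equation}\label{eq:D3}
\sum_{j}c(f_{j})\rho(\sigma f_{j})=V-\frac12\sum_{i}\Tr[A_{i}]\,c(e_{i}).
\end{equation}
When (\ref{eq:D2}) and (\ref{eq:D3}) are inserted in (\ref{eq:D1}), the traces cancel, and we obtain the first assertion.

For the second one, let $C^{\z_{0}}$ be the Casimir operator of $\z_{0}$. Then
\[
C^{\g}=C^{\z_{0}}+\sum_{j}[\sigma f_{j},f_{j}]+\sum_{j}(\sigma f_{j}+f_{j})(\sigma f_{j}-f_{j}).
\]
By (\ref{eq:nkill}), the last sum applied to $\widetilde s$ vanishes on $Z_{0}$. Choose the $f_{j}$ to be eigenvectors of $\ad(a)^{2}$. Then $\sigma f_{j}\pm f_{j}$ are eigenvectors of $\ad(a)$ with opposite eigenvalues, and so $[\sigma f_{j},f_{j}]\in\z_{0}$. By Parthasarathy's formula, up to an additive constant, $P^{2}$ is
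\[
\delta^{-1/2}\Big(C^{\z_{0}}+\sum_{j}[\sigma f_{j},f_{j}]\Big)\delta^{1/2},
\]
which has scalar coefficients.
\end{proof}

\subsection{The orbital integral as an index}\label{sub:fund}
Put $\ba=a/|a|$, and let $\p'$ be the orthogonal space to $a$ in $\p_{0}$. Since $a$ is central in $\z_{0}$, the space $\p'\oplus\kk_{0}$ is an ideal of $\z_{0}$, and $Z'=\exp(\p')K_{0}$ is a subgroup. The map $(r,l)\mapsto e^{r\ba}l$ gives the splittings
\[
Z_{0}=\R\times Z',\qquad X(e^{a})=\R\times X',\qquad X'=Z'/K_{0}.
\]
Let $D^{X'}=\sum c(e_{i})e_{i}$, where the sum runs over an orthonormal basis of $\p'$. This is a Dirac operator on the bundle $Z'\times_{K_{0}}W$. We have
\begin{equation}\label{eq:three}
P=c(\ba)\partial_{r}+D^{X'}+V,\qquad P^{2}=-\partial_{r}^{2}+D^{X',2}+V^{2},
\end{equation}
because the three terms of $P$ anticommute with each other.

The involution $\tau=ic(\ba)$ commutes with $\rho(K_{0})$, and it anticommutes with $D^{X'}$ and $V$. We use it to grade $W$, and we write $\Trs[A]=\Tr[\tau A]$. Let $h_{t}$ be the kernel of $\exp(-tD^{X',2}/2)$. Its values commute with $\tau$ and $V$.

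\begin{defin}
Let $Z'(k)$ be the centralizer of $k$ in $Z'$. Set
\[
I(\gamma)=\int_{Z'(k)^{0}\backslash Z'}\Trs\left[h_{t}(l^{-1}k^{-1}l)\right]dl.
\]
\end{defin}

\begin{thm}\label{Tfund}
The number $I(\gamma)$ is independent of $t>0$, and (\ref{eq:intro}) holds.
\end{thm}
\begin{proof}
Put $Q=D^{X'}\exp(-tD^{X',2}/4)$. The derivative of $I(\gamma)$ in $t$ is $-\frac12\Tr^{[k^{-1}]}[\tau Q^{2}]$, the orbital integral being taken on $Z'$. By Proposition \ref{Ptrace},
\[
\Tr^{[k^{-1}]}[\tau Q^{2}]=\Tr^{[k^{-1}]}[Q\tau Q]=-\Tr^{[k^{-1}]}[\tau Q^{2}],
\]
and so this derivative vanishes.

Let $s$ be a smooth compactly supported section over $X(e^{a})$. Since $U$ acts isometrically, $\widetilde s$ is moderate. Then $\exp(-tD^{X,2}/2)\widetilde s$ is moderate and left $U$-invariant, so it equals $\widetilde{s_{t}}$ for a moderate section $s_{t}$. By Proposition \ref{Pdirac}, $s_{t}$ solves the heat equation for $P^{2}/2$. By uniqueness, $s_{t}=\exp(-tP^{2}/2)s$. Let $q_{t}$ be the kernel of $D^{X}\exp(-tD^{X,2}/2)$. Applying $D^{X}$ and using Proposition \ref{Pdesc}, we find that $q_{t}^{U}$ is the kernel of $P\exp(-tP^{2}/2)$.

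Put $\phi_{t}(r)=(2\pi t)^{-1/2}e^{-r^{2}/2t}$. By (\ref{eq:three}), the kernel of $\exp(-tP^{2}/2)$ at $e^{r\ba}l$, $l\in Z'$, is
\begin{equation}\label{eq:prodker}
\phi_{t}(r)\,h_{t}(l)e^{-tV^{2}/2}.
\end{equation}
The kernel of $(D^{X'}+V)\exp(-tP^{2}/2)$ anticommutes with $\tau$, and so its trace is zero. The kernel of $\partial_{r}\exp(t\partial_{r}^{2}/2)$ is $-\phi_{t}'(r)=r\phi_{t}(r)/t$. Since $c(\ba)=-i\tau$, we get
\begin{equation}\label{eq:point}
\Tr\,q_{t}^{U}(e^{r\ba}l)=-i\,\frac{r}{t}\,\phi_{t}(r)\,\Trs\left[h_{t}(l)e^{-tV^{2}/2}\right].
\end{equation}

Since $V$ anticommutes with $\tau$ and commutes with $h_{t}(l)$, the cyclicity of the trace gives $\Trs[h_{t}(l)V^{2j}]=0$ for $j\ge1$. We can thus delete $e^{-tV^{2}/2}$ in (\ref{eq:point}). Finally, $Z^{0}(\gamma)=\R\times Z'(k)^{0}$, and $l^{-1}\gamma l=e^{|a|\ba}\,l^{-1}k^{-1}l$ for $l\in Z'$. Equation (\ref{eq:intro}) now follows from (\ref{eq:desc}) and (\ref{eq:point}).
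\end{proof}

\section{The formulas of Moscovici and Stanton}\label{sec:expl}

It remains to compute $I(\gamma)$. In subsection \ref{sub:van}, we give a condition under which it vanishes. When this condition fails, we introduce characteristic forms in subsection \ref{sub:char}, and we express $I(\gamma)$ in terms of them in subsection \ref{sub:gen}.

\subsection{A vanishing criterion}\label{sub:van}
Let $T(\gamma)$ be a maximal torus of $K^{0}(\gamma)$, and let $\bb(\gamma)\subset\p$ be the space fixed by $k$ and $T(\gamma)$. It contains $a$, and its dimension does not depend on the choice of $T(\gamma)$. Since $K$ is connected and $k$ centralizes $T(\gamma)$, some maximal torus of $K$ contains both $k$ and $T(\gamma)$.

Since $m$ is odd, the space fixed in $\p$ by any subset of a torus of $K$ is odd dimensional. This applies to $\bb(\gamma)$. It also applies to the space $\p^{T}$ fixed by a maximal torus $T$ of $K$, which is therefore nonzero.

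\begin{prop}\label{Ptorus}
If $\dim\bb(\gamma)=1$, there is a maximal torus $T$ of $K$ such that $k\in T\subset K^{0}(\gamma)$ and $\p^{T}=\R a$. If $\dim\bb(\gamma)\ge3$, then
\begin{equation}\label{eq:trzero}
\Tr^{S^{\p}}\left[c(a)\rho^{S}(h)\right]=0\quad\text{for all }h\in K_{0}^{0}k^{-1}.
\end{equation}
\end{prop}
\begin{proof}
In the first case, let $T$ contain $k$ and $T(\gamma)$. Then $0\ne\p^{T}\subset\bb(\gamma)=\R a$. So $T$ fixes $a$ and commutes with $k$, and $T\subset K^{0}(\gamma)$.

In the second case, we claim that each $h\in K_{0}^{0}k^{-1}$ fixes a unit vector $f\in\p$ orthogonal to $a$. Otherwise, a maximal torus $T$ of $K$ containing $h$ satisfies $\p^{T}=\R a$, and so $T\subset K_{0}^{0}$. Then $h$ lies in $K_{0}^{0}$, and so does $k$. After conjugating $T$ inside $K_{0}^{0}$, we may assume that $k\in T$. We can then take $T(\gamma)=T$, which gives $\bb(\gamma)=\R a$, a contradiction.

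Now $c(f)$ is invertible, commutes with $\rho^{S}(h)$, and anticommutes with $c(a)$. This proves (\ref{eq:trzero}).
\end{proof}

\begin{thm}\label{Tvan}
If $\dim\bb(\gamma)\ge3$, then for every $t>0$,
\[
\Tr^{[\gamma]}\left[D^{X}\exp(-tD^{X,2}/2)\right]=0.
\]
This holds for all semisimple $\gamma$ if a maximal torus of $K$ fixes a subspace of $\p$ of dimension at least $3$.
\end{thm}
\begin{proof}
Let $A\in\End(W)$ commute with $\rho(K_{0}^{0})$. It acts on the sections over $X(e^{a})=Z_{0}^{0}/K_{0}^{0}$, and by Proposition \ref{Pdirac}, it commutes with $P^{2}$. So $A$ commutes with the kernel (\ref{eq:prodker}) at each point of $Z_{0}^{0}$. By the double commutant theorem, if $l\in Z'^{0}$, then $h_{t}(l)e^{-tV^{2}/2}$ is a linear combination of elements of $\rho(K_{0}^{0})$.

For $f\in\p'$, the element $e^{-f}k^{-1}e^{f}$ lies in $Z'^{0}k^{-1}$. Therefore $h_{t}(e^{-f}k^{-1}e^{f})e^{-tV^{2}/2}$ is a linear combination of elements of $\rho(K_{0}^{0}k^{-1})$. By (\ref{eq:trzero}), its supertrace is zero. As we saw after (\ref{eq:point}), the factor $e^{-tV^{2}/2}$ can be deleted, and so $I(\gamma)=0$. Theorem \ref{Tfund} gives the first assertion. The second one follows from the first part of Proposition \ref{Ptorus}.
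\end{proof}

\subsection{Characteristic forms on $X(\gamma)$}\label{sub:char}
Let $\z_{0}^{\perp}(\gamma)=\p_{0}^{\perp}(\gamma)\oplus\kk_{0}^{\perp}(\gamma)$ be the orthogonal space to $\z(\gamma)$ in $\z_{0}$. If $\vv\subset\g$ is stable under $k$ and $\kk(\gamma)$, and if $H\in\kk(\gamma)_{\C}$, set
\begin{align*}
\Ah_{\vv}(H)&={\det}^{1/2}\left[\frac{\ad(H)/2}{\sinh(\ad(H)/2)}\Big|_{\vv}\right],\\
d_{\vv}(H)&=\det\left(1-\Ad(k^{-1})e^{\ad(H)}\right)\big|_{\vv},\\
\chi_{E}(H)&=\Tr^{E}\left[\rho^{E}(k^{-1})e^{\rho^{E}(H)}\right].
\end{align*}
The function $\Ah_{\vv}$ is analytic near $i\kk(\gamma)$, and $\Ah_{\vv}(0)=1$.

For a form $\alpha$ on an oriented Euclidean space, $[\alpha]^{\max}$ is the coefficient of the volume form in $\alpha$. The Pfaffian of an antisymmetric operator $A$ is $\Pf(A)=[e^{\omega_{A}}]^{\max}$, where $\omega_{A}(e,f)=\langle e,Af\rangle$.

In the rest of this section, $\dim\bb(\gamma)=1$, and $T$ is the torus of Proposition \ref{Ptorus}, with Lie algebra $\ttt$. Put $\p'(\gamma)=\p'\cap\p(\gamma)$. Let $\q_{1}$ be the part of $\p_{0}^{\perp}$ fixed by $k$, and let $\q_{2}$ be its orthogonal space in $\p_{0}^{\perp}$. Then
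\begin{equation}\label{eq:split}
\p=\p'(\gamma)\oplus\p_{0}^{\perp}(\gamma)\oplus\q_{1}\oplus\q_{2}\oplus\R\ba.
\end{equation}
The first four summands are even dimensional, since $T$ acts on them without nonzero fixed vectors. We orient them so that (\ref{eq:split}) is an oriented splitting, and we orient $\p(\gamma)$ as $\p'(\gamma)\oplus\R\ba$. Then $S^{\p}$, graded by $\tau$, is the graded tensor product of their spinors.

The lift of $k^{-1}$ to $\mathrm{Spin}(\p)$ is the product of an element of $\mathrm{Spin}(\p_{0}^{\perp}(\gamma))$ and of an element of $\mathrm{Spin}(\q_{2})$. These are defined up to a common sign, which does not affect the results. We fix them, and we let $k^{-1}$ act trivially on the two other spinor spaces. If $\vv$ is a sum of some of the first four summands, set
\[
\chi_{\vv}(H)=\Trs^{S^{\vv}}\left[k^{-1}e^{c(\ad(H)|_{\vv})}\right].
\]
Then
\begin{equation}\label{eq:plane}
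\begin{aligned}
&\chi_{\vv}^{2}=(-1)^{\dim\vv/2}\,d_{\vv},\\
&\chi_{\vv}(H)=\Pf(i\,\ad(H)|_{\vv})/\Ah_{\vv}(H)\quad\text{for }\vv=\p'(\gamma),\ \q_{1}.
\end{aligned}
\end{equation}
By invariance and analyticity, it is enough to check this for $H\in\ttt$, and then on a plane. There, if $Ae_{1}=\vartheta e_{2}$, we have $\Pf(A)=-\vartheta$ and $\Trs[e^{c(A)}]=-2i\sin(\vartheta/2)$, which gives (\ref{eq:plane}).

The curvature of the principal bundle $Z^{0}(\gamma)\to X(\gamma)$ is the $\kk(\gamma)$-valued $2$-form $\Omega(e,f)=-[e,f]$ on $\p(\gamma)$. Since $a$ is central in $\z(\gamma)$, we can also view it as a form on $\p'(\gamma)$. Put
\[
R=-\Omega/2i\pi.
\]
An invariant analytic function defined near $0\in\kk(\gamma)_{\C}$ can be evaluated at $R$, and this gives a characteristic form on $X(\gamma)$.

\begin{defin}\label{Dchar}
Set
\begin{align*}
\Ah^{k^{-1}}(TX(e^{a}))&=\left(\Ah_{\p(\gamma)}\,\chi_{\p_{0}^{\perp}(\gamma)}/d_{\p_{0}^{\perp}(\gamma)}\right)(R),
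&\ch^{k^{-1}}(F)&=\chi_{E}(R),\\
e(N_{X(\gamma)/X(k)})&=\Pf\left(\ad(\Omega)|_{\q_{1}}/2\pi\right),
&\Ah^{k^{-1}|_{\p_{0}^{\perp}}}(0)&=\frac{\chi_{\q_{2}}(0)}{d_{\q_{2}}(0)}.
\end{align*}
\end{defin}

These are the usual equivariant $\Ah$ and Chern character forms, and the Euler form of the normal bundle to $X(\gamma)$ in the fixed point set $X(k)$ of $k$. Indeed, by (\ref{eq:plane}), each quotient $\chi_{\vv}/d_{\vv}$ above is a product of factors $1/(2\sinh((x+i\vartheta)/2))$. Our definition specifies the signs in this product.

\begin{prop}\label{Pflat}
We have $\langle\Omega,\Omega\rangle=0$. Let $\vv\subset\g$ be stable under $k$ and under the whole Lie algebra $\z(\gamma)$. Then $\Ah_{\vv}(R)=1$. If moreover $d_{\vv}(0)\ne0$, then $d_{\vv}(R)=d_{\vv}(0)$.
\end{prop}
\begin{proof}
Let $\omega$ be the tautological $\p(\gamma)$-valued $1$-form, so that $\Omega=-\frac12[\omega,\omega]$. The first identity follows from the invariance of $B$ and from the Jacobi identity $[\omega,[\omega,\omega]]=0$.

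Also $\ad(\Omega)=-\ad(\omega)^{2}$, and $\ad(\omega)$ preserves each eigenspace of $\Ad(k)$ in $\vv_{\C}$. For $j\ge1$, the trace of $\ad(\omega)^{2j}$ on such an eigenspace is zero, because a cyclic permutation of the factors changes its sign. Writing $\log\det=\Tr\log$, we obtain the other assertions.
\end{proof}

\subsection{The evaluation of $I(\gamma)$}\label{sub:gen}
We first state the local equivariant index theorem \cite[Theorems 6.11 and 6.16]{BGV}. Let $M$ be an even dimensional oriented spin Riemannian manifold, and let $\mathcal F$ be a graded Hermitian vector bundle on $M$ with a unitary connection. Let $g$ be an oriented isometry, lifted to $S^{TM}$ and $\mathcal F$ so as to preserve all these structures. Let $M^{g}$ be its fixed point set, and let $N$ be the normal bundle to $M^{g}$. Let $h_{t}(x,x')$ be the heat kernel of the twisted Dirac operator. If $\varphi$ is smooth with compact support, then
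\begin{multline}\label{eq:lit}
\lim_{t\to0}\int_{M}\varphi(x)\,\Trs\left[h_{t}(x,gx)g\right]dx\\
=\int_{M^{g}}\varphi\,\Ah(TM^{g})\,
\frac{\Trs^{S^{N}}\big[g\,e^{-R^{S^{N}}/2i\pi}\big]}{\det\big(1-g\,e^{-R^{N}/2i\pi}\big)}\,
\Trs^{\mathcal F}\big[g\,e^{-R^{\mathcal F}/2i\pi}\big].
\end{multline}
Here $R^{N},R^{S^{N}},R^{\mathcal F}$ are curvatures, and $S^{TM}|_{M^{g}}=S^{TM^{g}}\widehat\otimes S^{N}$ locally, with $g$ acting trivially on the first factor. In \cite{BGV}, $M$ is compact. The assertion is local, so it also holds on a symmetric space.

Let $a^{*}$ be the $1$-form on $\p(\gamma)$ that is dual to $a$.

\begin{thm}\label{Tgen}
If $\dim\bb(\gamma)=1$, then for every $t>0$,
\begin{multline}\label{eq:gen}
\Tr^{[\gamma]}\left[D^{X}\exp(-tD^{X,2}/2)\right]
=-i\,\frac{(-1)^{\dim\p_{0}^{\perp}/2}\big(\Ah^{k^{-1}|_{\p_{0}^{\perp}}}(0)\big)^{-1}}{\big|\det(1-\Ad(\gamma))|_{\z_{0}^{\perp}}\big|^{1/2}}\\
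\left[\Ah^{k^{-1}}(TX(e^{a}))\,e(N_{X(\gamma)/X(k)})\,\ch^{k^{-1}}(F)\,\frac{a^{*}}{\sqrt{2\pi}}\right]^{\max}t^{-3/2}e^{-|a|^{2}/2t}.
\end{multline}
\end{thm}
\begin{proof}
We have $W=S^{\p'}\widehat\otimes(S^{\p_{0}^{\perp}}\otimes E)$. So $D^{X'}$ is the Dirac operator of the contractible manifold $X'$, twisted by the graded bundle $\mathcal F$ with fibre $S^{\p_{0}^{\perp}}\otimes E$. We apply (\ref{eq:lit}) with $M=X'$ and $g=k^{-1}$. At $x_{0}$, the tangent and normal spaces to $M^{g}$ are $\p'(\gamma)$ and $\p_{0}^{\perp}(\gamma)$.

In normal geodesic coordinates $(y,f)$ along $M^{g}$, take $\varphi(y,f)=\varphi_{0}(y)\psi(|f|)$. Here $\varphi_{0}$ and $\psi$ are smooth with compact support, $\varphi_{0}$ has integral $1$ on $M^{g}$, and $\psi=1$ on $[0,1]$. The integral on the left of (\ref{eq:lit}) is then the expression (\ref{eq:orb}) for $I(\gamma)$, with the extra factor $\psi(|f|)$. By (\ref{eq:gauss}) and (\ref{eq:disp}), this factor changes it by $O(e^{-c/t})$. Since $I(\gamma)$ is independent of $t$, we get
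\begin{equation}\label{eq:Psi}
I(\gamma)=[\Psi(R)]^{\max},\qquad
\Psi=\Ah_{\p(\gamma)}\,\frac{\chi_{\p_{0}^{\perp}(\gamma)}}{d_{\p_{0}^{\perp}(\gamma)}}\,\chi_{\p_{0}^{\perp}}\,\chi_{E},
\end{equation}
where the top degree is taken on $\p'(\gamma)$.

The map $1+\sigma$ identifies $\q_{1}$ and $\q_{2}$ with the kernel and the image of $1-\Ad(k)$ on $\nn$. These two spaces are stable under $\z(\gamma)$. By Proposition \ref{Pflat}, $\Ah_{\q_{1}}(R)=1$ and $d_{\q_{2}}(R)=d_{\q_{2}}(0)\neq0$. Since $iR=-\Omega/2\pi$, (\ref{eq:plane}) gives
\begin{align*}
\chi_{\q_{1}}(R)&=(-1)^{\dim\q_{1}/2}\,e(N_{X(\gamma)/X(k)}),\\
\chi_{\q_{2}}(R)&=\chi_{\q_{2}}(0)=(-1)^{\dim\q_{2}/2}\big(\Ah^{k^{-1}|_{\p_{0}^{\perp}}}(0)\big)^{-1}.
\end{align*}
The product of these two forms is $\chi_{\p_{0}^{\perp}}(R)$. Also $[\alpha\,a^{*}]^{\max}=|a|\,[\alpha]^{\max}$ for every form $\alpha$ on $\p'(\gamma)$. Equation (\ref{eq:gen}) follows from (\ref{eq:intro}) and (\ref{eq:Psi}).
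\end{proof}

\section{An integral over $\kk(\gamma)$}\label{sec:int}

In this section, we recover the formula that Bismut obtains from the hypoelliptic Laplacian. It is stated in subsection \ref{sub:J}. In subsection \ref{sub:eig}, we show that its integrand is the product of a Pfaffian and of an eigenfunction of the Laplacian. The integral is evaluated in subsection \ref{sub:proof}.

We no longer make any assumption on $\dim\bb(\gamma)$.

\subsection{Bismut's formula}\label{sub:J}
Put $p=\dim\p(\gamma)$ and $q=\dim\kk(\gamma)$. Let $C^{\kk,E}$ and $C^{\kk,\kk}$ be the actions on $E$ and $\kk$ of the Casimir element $\sum Y_{j}^{2}$ of $\kk$. The first one is a scalar. Set
\[
\kappa=\frac1{48}\Tr^{\kk}\left[C^{\kk,\kk}\right]+\frac12C^{\kk,E},\qquad
d\mu_{t}(Y)=e^{-|Y|^{2}/2t}\frac{dY}{(2\pi t)^{q/2}}.
\]
The following function was introduced in \cite[section 5.5]{B11}.

\begin{defin}
For $Y\in\kk(\gamma)$ and $H=-iY$, set
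\[
J_{\gamma}(Y)=\frac1{\beta_{\gamma}}\,\frac{\Ah_{\p(\gamma)}(H)}{\Ah_{\kk(\gamma)}(H)}
\left[\frac{d_{\kk_{0}^{\perp}(\gamma)}(H)}{d_{\z_{0}^{\perp}(\gamma)}(0)\,d_{\p_{0}^{\perp}(\gamma)}(H)}\right]^{1/2}.
\]
The determinants do not vanish, since $\ad(H)$ has real eigenvalues and $k$ fixes no nonzero vector in $\z_{0}^{\perp}(\gamma)$. We take the continuous square root that is positive at $Y=0$.
\end{defin}

\begin{thm}\label{Tint}
For every $t>0$,
\begin{multline}\label{eq:int}
\int_{0}^{t}\Tr^{[\gamma]}\left[D^{X}\exp(-sD^{X,2}/2)\right]\frac{ds}{\sqrt{t-s}}
=\sqrt{2\pi}\,e^{t\kappa}\,\frac{e^{-|a|^{2}/2t}}{(2\pi t)^{p/2}}\\
\int_{\kk(\gamma)}J_{\gamma}(Y)\,
\Tr^{S^{\p}}\left[c(\ba)\rho^{S}(k^{-1})e^{-ic(\ad(Y)|_{\p})}\right]
\chi_{E}(-iY)\,d\mu_{t}(Y).
\end{multline}
\end{thm}

The proof is given in subsection \ref{sub:proof}.

\subsection{An eigenfunction of the Laplacian}\label{sub:eig}
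Assume in this subsection that $\dim\bb(\gamma)=1$. With $\Psi$ as in (\ref{eq:Psi}), set
\[
j(H)=\frac1{\Ah_{\z(\gamma)}(H)}\left[\frac{d_{\z_{0}^{\perp}(\gamma)}(H)}{d_{\z_{0}^{\perp}(\gamma)}(0)}\right]^{1/2},
\qquad\Phi(Y)=(j\Psi)(-iY),
\]
where $j(0)=1$. Then $\Phi$ is a real analytic $K^{0}(\gamma)$-invariant function on $\kk(\gamma)$.

At $H=-iY$, we have $\beta_{\gamma}J_{\gamma}(Y)=j\,\Ah_{\p(\gamma)}^{2}/d_{\p_{0}^{\perp}(\gamma)}$, and the trace on $S^{\p}$ in (\ref{eq:int}) is $-i\chi_{\p'(\gamma)}\chi_{\p_{0}^{\perp}(\gamma)}\chi_{\p_{0}^{\perp}}$. By (\ref{eq:plane}), the function integrated against $\mu_{t}$ in (\ref{eq:int}) is therefore
\begin{equation}\label{eq:integrand}
-\frac{i}{\beta_{\gamma}}\,\Pf\left(\ad(Y)|_{\p'(\gamma)}\right)\Phi(Y).
\end{equation}
By Proposition \ref{Pflat}, $j(R)=1$. So (\ref{eq:Psi}) can be written as
\begin{equation}\label{eq:IPhi}
I(\gamma)=\left[\Phi(-\Omega/2\pi)\right]^{\max}.
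\end{equation}

Let $\Delta^{\kk(\gamma)}$ and $\Delta^{\ttt}$ be the Euclidean Laplacians of $\kk(\gamma)$ and $\ttt$.

\begin{prop}\label{Peig}
The function $\Phi$ grows at most exponentially, and $\Delta^{\kk(\gamma)}\Phi=-2\kappa\Phi$.
\end{prop}
\begin{proof}
Since $\sigma$ identifies $\p_{0}^{\perp}$ with $\kk_{0}^{\perp}$, the first identity in (\ref{eq:plane}) gives
\begin{equation}\label{eq:Phi2}
\Phi(Y)^{2}=C\left(\Ah_{\kk(\gamma)}^{-2}\,d_{\kk_{0}^{\perp}(\gamma)}\,d_{\kk_{0}^{\perp}}\,\chi_{E}^{2}\right)(-iY).
\end{equation}
This proves the assertion on growth.

Let $\Pi$ be the product of the positive roots of $(\kk(\gamma),\ttt)$. On $\ttt_{\C}$, the function $\Pi^{2}\Ah_{\kk(\gamma)}^{-2}$ is a constant multiple of $d_{\kk(\gamma)/\ttt}$. Since $\kk=\kk(\gamma)\oplus\kk_{0}^{\perp}(\gamma)\oplus\kk_{0}^{\perp}$, we deduce from (\ref{eq:Phi2}) that for $Y\in\ttt$,
\[
(\Pi\Phi)(Y)^{2}=C\left(d_{\kk/\ttt}\,\chi_{E}^{2}\right)(-iY).
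\]

Write $k^{-1}=e^{H_{0}}$, $H_{0}\in\ttt$. Let $\lambda$ be the highest weight of $E$, and let $\rho_{\kk}$ be the half-sum of the positive roots of $\kk$, both viewed as real linear forms on $i\ttt$. Up to sign, $d_{\kk/\ttt}(-iY)$ is the square of the Weyl denominator of $K$ at $H_{0}-iY$. By Weyl's character formula, and because real analytic functions on $\ttt$ with the same square agree up to sign,
\[
(\Pi\Phi)(Y)=C\sum_{w}\epsilon_{w}\,e^{\langle w(\lambda+\rho_{\kk}),\,H_{0}-iY\rangle}.
\]
The sum is over the Weyl group of $K$. It follows that $\Delta^{\ttt}(\Pi\Phi)=|\lambda+\rho_{\kk}|^{2}\,\Pi\Phi$.

For an invariant function $\Phi$, the classical formula for the radial part of the Laplacian \cite[chapter II]{He84} says that $\Pi\,\Delta^{\kk(\gamma)}\Phi=\Delta^{\ttt}(\Pi\Phi)$ on $\ttt$. So $\Delta^{\kk(\gamma)}\Phi=|\lambda+\rho_{\kk}|^{2}\Phi$. Finally,
\[
C^{\kk,E}=|\rho_{\kk}|^{2}-|\lambda+\rho_{\kk}|^{2},\qquad
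\Tr^{\kk}\left[C^{\kk,\kk}\right]=-24|\rho_{\kk}|^{2},
\]
the second identity being the strange formula of Freudenthal and de Vries \cite{FdV}. Hence $|\lambda+\rho_{\kk}|^{2}=-2\kappa$.
\end{proof}

\subsection{A proof of Theorem \ref{Tint}}\label{sub:proof}
The substitution $1/s=1/t+v^{2}$ gives
\begin{equation}\label{eq:conv}
\int_{0}^{t}\frac{|a|}{\sqrt{2\pi}}\,s^{-3/2}e^{-|a|^{2}/2s}\frac{ds}{\sqrt{t-s}}=t^{-1/2}e^{-|a|^{2}/2t}.
\end{equation}
By Theorem \ref{Tfund}, the left-hand side of (\ref{eq:int}) is thus
\begin{equation}\label{eq:lhs}
-i\,\frac{I(\gamma)}{\beta_{\gamma}}\,t^{-1/2}e^{-|a|^{2}/2t}.
\end{equation}

If $\dim\bb(\gamma)\ge3$, this is zero by Theorem \ref{Tvan}. By (\ref{eq:trzero}), applied to $h=e^{Y}k^{-1}$, and by analytic continuation in $Y$, the trace on $S^{\p}$ in (\ref{eq:int}) also vanishes. So (\ref{eq:int}) holds.

Assume now that $\dim\bb(\gamma)=1$. By Proposition \ref{Peig}, the heat operator $\exp(t\Delta^{\kk(\gamma)}/2)$ multiplies $\Phi$ by $e^{-t\kappa}$. Completing the square, we get, for $\xi\in\kk(\gamma)$,
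\begin{equation}\label{eq:shift}
\int_{\kk(\gamma)}e^{\langle Y,\xi\rangle}\Phi(Y)\,d\mu_{t}(Y)=e^{t|\xi|^{2}/2-t\kappa}\,\Phi(t\xi).
\end{equation}
Both sides have the same Taylor series at $\xi=0$, so we can substitute $\xi=-\Omega$. By Proposition \ref{Pflat}, $|\xi|^{2}$ then vanishes. The invariance of $B$ gives $\langle e,[Y,f]\rangle=-\langle Y,\Omega(e,f)\rangle$, so that
\[
\left[e^{-\langle Y,\Omega\rangle}\right]^{\max}=\Pf\left(\ad(Y)|_{\p'(\gamma)}\right).
\]
We take the component of top degree $p-1$ in (\ref{eq:shift}). Using (\ref{eq:IPhi}), we obtain
\begin{align*}
\int_{\kk(\gamma)}\Pf\left(\ad(Y)|_{\p'(\gamma)}\right)\Phi(Y)\,d\mu_{t}(Y)
&=e^{-t\kappa}\left[\Phi(-t\Omega)\right]^{\max}\\
&=e^{-t\kappa}(2\pi t)^{(p-1)/2}I(\gamma).
\end{align*}
By (\ref{eq:integrand}), the right-hand side of (\ref{eq:int}) is equal to (\ref{eq:lhs}). This proves Theorem \ref{Tint}. \qed

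\begin{remk}
In \cite{B19}, the orbital integral is also written as the derivative of a convolution with $s^{-1/2}$. These versions of Theorems \ref{Tgen} and \ref{Tint} follow from (\ref{eq:conv}), (\ref{eq:int}), and the identity $s^{-1/2}*s^{-1/2}=\pi$ on $\R_{+}$.
\end{remk}

\end{document}
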